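\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Weak weight-semi-greedy bases are weight-almost greedy]{A short proof that weak weight-semi-greedy Markushevich bases are weight-almost greedy}
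\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berasategui and Lassalle proved that a weak weight-semi-greedy Markushevich basis of a Banach space is weight-almost greedy when the weight does not tend to zero, and also when the basis satisfies a uniform separation condition. We give a short self-contained proof that covers both cases at once, with smaller constants. It rests on the compactness of bounded sets in finite dimensions and on one element of the bidual. The proof needs no assumption on the weight and no separation hypothesis, so it also answers their question about the remaining case.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $\X$ be an infinite dimensional real or complex Banach space. By a \emph{basis} we mean a Markushevich basis $\B=(\xx_i)_{i\in\N}$, that is, a sequence with dense linear span whose biorthogonal functionals $\B^*=(\xx_i^*)_{i\in\N}$ separate the points of $\X$. We always assume that
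\[
\lambda:=\sup_{i}\|\xx_i\|<\infty\qquad\text{and}\qquad \lambda':=\sup_i\|\xx_i^*\|<\infty .
\]
Then the coefficients $\xx_i^*(x)$ of each $x\in\X$ tend to zero, and $\|x\|_\infty:=\sup_i|\xx_i^*(x)|\le\lambda'\|x\|$. We write $\supp(x):=\{i:\xx_i^*(x)\neq0\}$. For a finite set $A\subset\N$, let $\EE_A$ be the set of families $(\varepsilon_i)_{i\in A}$ of scalars of modulus one, and put
\[
P_A(x):=\sum_{i\in A}\xx_i^*(x)\xx_i,\qquad \one_{\varepsilon,A}:=\sum_{i\in A}\varepsilon_i\xx_i,\qquad \one_A:=\sum_{i\in A}\xx_i .
\]
Given $0<t\le1$ and $m\in\N$, the family $\G(x,m,t)$ of \emph{$t$-greedy sets} of $x$ of order $m$ consists of the sets $A$ with $|A|=m$ such that $|\xx_i^*(x)|\ge t|\xx_j^*(x)|$ whenever $i\in A$ and $j\notin A$. A \emph{weight} is a sequence $\w=(w_i)_{i\in\N}$ of positive numbers, and $w(A):=\sum_{i\in A}w_i$.

\begin{definition}[{\cite{BL2}}]\label{def:sg}
Let $\C>0$ and $0<s\le 1$. A basis is \emph{$\C$-$s$-$\w$-semi-greedy} if for all $x\in\X$ and $m\in\N$ there are $A\in\G(x,m,s)$ and $y\in\X$ with $\supp(y)\subset A$ such that
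\[
\|x-y\|\le\C\|x-z\|\quad\text{for every finitely supported $z$ with } w(\supp(z))\le w(A).
\]
We omit $\C$ when its value is irrelevant. Such bases are called \emph{weak weight-semi-greedy}.
\end{definition}

\begin{definition}
With constant $\Gamma$, a basis is
\begin{itemize}
\item \emph{$\w$-almost greedy} if $\|x-P_A(x)\|\le\Gamma\|x-P_B(x)\|$ whenever $A\in\G(x,m,1)$, $B$ is finite and $w(B)\le w(A)$;
\item \emph{$\w$-superdemocratic} if $\|\one_{\varepsilon,A}\|\le\Gamma\|\one_{\varepsilon',B}\|$ whenever $A$ and $B$ are finite, $w(A)\le w(B)$, $\varepsilon\in\EE_A$ and $\varepsilon'\in\EE_B$;
\item \emph{truncation quasi-greedy} if $\min_{i\in A}|\xx_i^*(x)|\,\|\one_{\varepsilon,A}\|\le\Gamma\|x\|$ whenever $A\in\G(x,m,1)$ and $\varepsilon$ is the family of signs of the coefficients of $x$ on $A$.
\end{itemize}
\end{definition}

For constant weights and $s=1$, one recovers the almost greedy bases of Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} and the semi-greedy bases of Dilworth, Kalton and Kutzarova \cite{DKK}. The two classes were shown to coincide for Schauder bases of spaces with finite cotype in \cite{DKK}, for all Schauder bases by Bern\'a \cite{B2019}, and for Markushevich bases by Berasategui and Lassalle \cite{BL1}. Bern\'a \cite{B2026} recently showed that the last result fails in quasi-Banach spaces. The weighted notions come from Dilworth, Kutzarova, Temlyakov and Wallis \cite{DKTW}, and their equivalence for Schauder bases was proved in \cite{DKTW} under finite cotype and in \cite{B2020} in general.

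The main results of \cite{BL2}, which we number as in its arXiv text, concern Markushevich bases. They state, with explicit constants, that an $s$-$\w$-semi-greedy basis is $\w$-almost greedy, $\w$-superdemocratic and truncation quasi-greedy in two situations. In \cite[Theorem 3.22]{BL2}, the weight has a subsequence that is bounded below. In \cite[Theorem 3.23]{BL2}, it has a subsequence in $\mathtt{c}_0\setminus\ell_1$, and certain block bases of $\B$ satisfy a uniform separation condition, as happens when $\B^*$ is norming. The proofs use the finite dimensional separation property developed in \cite{BL1}, a further extraction of basic sequences of differences, and a reduction to finitely supported vectors. Each theorem then requires its own constructions. We know of no other proof of these results.

Our purpose is to prove both theorems without those tools, by one argument that applies to every weight (Theorem~\ref{thm:main} and Corollary~\ref{cor:BL}). We keep the general plan of \cite{B2019,BL1,BL2}. To estimate a vector $u$, one adds to it a large multiple of $\one_{\varepsilon,E}$, where $E$ is a distant set, so that the algorithm is forced to select $E$. This bounds $\|u+v\|$ for an unknown $v$ supported in $E$. It remains to make $\|\one_{\varepsilon,E}\|$ small and to get rid of $v$, and these are the two steps that we do differently.

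For the first step, we perturb one vector on many disjoint distant sets. The resulting approximants stay in a bounded part of a finite dimensional space, so two of them almost coincide, and we subtract. Differences are also used in \cite{BL2}, where they come from a basic sequence. For the second step, we take the weak$^*$ limit of $\xx_j/\min\{w_j,1\}$ along an ultrafilter that contains no set of finite weight, and we test $u+v$ against a functional in the kernel of that limit. The use of a limit point in the bidual goes back to \cite[Section 3]{BL1}. The normalization and the choice of the ultrafilter are what allow all nonsummable weights to be treated together.

Section~\ref{sec:sep} deals with the second step. Section~\ref{sec:main} contains the first step and the main theorem, whose proof uses no result from the literature on greedy bases. Section~\ref{sec:questions} returns to the questions posed in \cite{BL2}.

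Rescaling the weight changes none of the properties above, so we assume that $w_1=1$. We set $\omega_j:=\min\{w_j,1\}$ and $\omega(A):=\sum_{j\in A}\omega_j$. Note that $\omega(A)<\infty$ if and only if $w(A)<\infty$. We regard $\X$ as a subspace of $\X^{**}$, and square brackets denote linear spans.

\section{Separation properties}\label{sec:sep}

We will use the following observation twice.

\begin{lemma}\label{lem:half}
If $0<a_j\le r$ for all $j\in T\subset\N$ and $\sum_{j\in T}a_j>r$, then there is a finite set $D\subset T$ with $r/2<\sum_{j\in D}a_j\le r$.
\end{lemma}

\begin{proof}
If some term exceeds $r/2$, take it alone. Otherwise, add terms until the sum first exceeds $r/2$.
\end{proof}

\begin{definition}\label{def:M}
Let $S\subset\N$ with $w(S)=\infty$. We denote by $\M(S)$ the infimum of the numbers $M\ge1$ with the following property: for all $u\in\X$ and $R>0$ there is $N\subset S$ with $w(N)=\infty$ such that
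\begin{equation}\label{eq:sep}
\|u\|\le M\|u+v\|
\end{equation}
for every finitely supported $v$ with $\supp(v)\subset N$ and $\omega(\supp(v))\le R$.
\end{definition}

\begin{proposition}\label{prop:sep}
Suppose that there is $L>0$ such that
\begin{equation}\label{eq:light}
\|v\|\le L\|v\|_\infty\quad\text{for every finitely supported $v$ with }\omega(\supp(v))\le1 .
\end{equation}
Then $\M(S)<\infty$ for every $S\subset\N$ with $w(S)=\infty$.
\end{proposition}

\begin{proof}
The sets $S\setminus T$ with $w(T)<\infty$ have the finite intersection property, so they all belong to an ultrafilter $\U$ on $\N$. Then $S\in\U$, and every member of $\U$ has infinite weight.

For $f\in\X^*$, the set $T:=\{j:|f(\xx_j)|>2L\|f\|\omega_j\}$ satisfies $\omega(T)\le1$. Otherwise, Lemma~\ref{lem:half} gives a finite $D\subset T$ with $1/2<\omega(D)\le1$, and for suitable signs $f(\one_{\varepsilon,D})=\sum_{j\in D}|f(\xx_j)|>L\|f\|$, contrary to \eqref{eq:light}. Hence $T\notin\U$, and
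\[
\xi(f):=\lim_{j\to\U}\frac{f(\xx_j)}{\omega_j}
\]
defines an element $\xi\in\X^{**}$. Since $\xi(\xx_i^*)=0$ for all $i$ and $\B^*$ separates points, either $\xi=0$ or $\xi\notin\X$. Put $M_0:=1$ in the first case and $M_0:=1+\|\xi\|/\dist(\xi,\X)$ in the second. For $u\in\X$ and any scalar $c$, we have $|c|\dist(\xi,\X)\le\|u+c\xi\|$, and so $\|u\|\le M_0\|u+c\xi\|$. As the annihilator of $\ker\xi$ is $[\xi]$, the Hahn--Banach theorem gives
\[
\sup\{|f(u)|: f\in\ker\xi,\ \|f\|\le1\}=\dist(u,[\xi])\ge \|u\|/M_0 .
\]

Now fix $M>M_0$, $u\neq0$ and $R>0$. Choose $f\in\ker\xi$ with $\|f\|\le1$, and $\delta>0$, so that
\[
|f(u)|>\|u\|/M+2\delta R\lambda'\|u\| .
\]
The set $N:=\{j\in S:|f(\xx_j)|\le\delta\omega_j\}$ belongs to $\U$, so $w(N)=\infty$. If some $v$ as in Definition~\ref{def:M} violated \eqref{eq:sep}, we would have $\|v\|\le2\|u\|$ and
\[
|f(u)|\le\|u+v\|+\delta R\|v\|_\infty\le\|u\|/M+2\delta R\lambda'\|u\|,
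\]
a contradiction. Thus $\M(S)\le M_0$.
\end{proof}

That $\ker\xi$ is norming is an instance of the classical criterion of Dixmier \cite{D}. The bound on $\omega(T)$ is a variant of \cite[Proposition 3.18(ii)]{BL2}.

The rest of this section serves only to compare our constants with those of \cite{BL2}. The \emph{finite dimensional separation constant} $\M_{fs}((v_k)_k,\X)$ of \cite[Definition 3.1]{BL1} is the least $M$ with the following property. For each separable subspace $\mathbb{Z}\subset\X$ and $\delta>0$, the sequence $(v_k)_k$ has a basic subsequence, with basis constant at most $M+\delta$, such that for every finite dimensional $\mathbb{F}\subset\mathbb{Z}$ the inequality $\|u\|\le(M+\delta)\|u+v\|$ holds for all $u\in\mathbb{F}$ and all $v$ in the closed span of some tail of that subsequence. In particular $\M_{fs}\ge1$, and taking $\mathbb{Z}=\mathbb{F}=[u]$ we obtain:
\begin{itemize}
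\item[$(*)$] if $M>\M_{fs}((v_k)_k,\X)$ and $u\in\X$, then \eqref{eq:sep} holds for all $v$ in the span of some subsequence of $(v_k)_k$.
\end{itemize}
A \emph{block basis} of $\B$ is a sequence of nonzero vectors with successive finite supports. For $0<\rho\le1$, we say that $\B^*$ is \emph{$\rho$-norming} if $\rho\|u\|\le\sup\{|f(u)|:f\in[\B^*],\ \|f\|=1\}$ for all $u\in\X$.

\begin{lemma}\label{lem:compare}
Let $S\subset\N$ with $w(S)=\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\inf_{j\in S}w_j>0$, then $\M(S)\le\M_{fs}((\xx_j)_{j\in S},\X)$.
\item If $(w_j)_{j\in S}$ tends to zero, and $\M_{fs}((v_k)_k,\X)\le M_1$ for every block basis with $\sup_k w(\supp(v_k))<\infty$, then $\M(S)\le M_1$.
\item If $\B^*$ is $\rho$-norming, then $\M(S)\le\rho^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $N$ be the index set of the subsequence in $(*)$. For (ii), fix $M>M_1$, $u$ and $R$. If no tail of $S$ can serve as $N$, there is a block basis of vectors $v_k$ that violate \eqref{eq:sep} and satisfy $w(\supp(v_k))=\omega(\supp(v_k))\le R$. This contradicts $(*)$. For (iii), given $M>\rho^{-1}$ and $u$, choose $f\in[\B^*]$ of norm one with $|f(u)|\ge\|u\|/M$, and let $N:=\{j\in S:f(\xx_j)=0\}$.
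\end{proof}

\section{Weak weight-semi-greedy bases}\label{sec:main}

Throughout this section, $\B$ is a $\C$-$s$-$\w$-semi-greedy basis. We first check \eqref{eq:light}, by the one-coordinate perturbation used in \cite[Proposition 3.18]{BL2}. Part (ii) of the lemma is also known, see \cite{B2020,BL2,DKTW}. It is needed only for summable weights and for approximants of infinite support.

\begin{lemma}\label{lem:light}
\begin{enumerate}[\upshape(i)]
\item Condition \eqref{eq:light} holds for some $L$.
\item If $w(T)<\infty$, there is $L_T$ such that every $y\in\X$ supported in $T$ satisfies $y=\lim_nP_{\{1,\dots,n\}}(y)$ and $\|y\|\le L_T\|y\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ be as in \eqref{eq:light}, with $\|v\|_\infty=1$. If its support is a singleton, then $\|v\|\le\lambda$. Otherwise $\omega_j<1$ on $\supp(v)$, so $1\notin\supp(v)$ and $w(\supp(v))\le1=w_1$. The only $s$-greedy singleton of $v+2s^{-1}\xx_1$ is $\{1\}$. Definition~\ref{def:sg} with $z=v$ gives a scalar $b$ with $\|v+b\xx_1\|\le2\C s^{-1}\lambda$. Since $b=\xx_1^*(v+b\xx_1)$, we get $\|v\|\le2\C s^{-1}\lambda(1+\lambda\lambda')$.

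(ii) The set $T$ is the union of finitely many singletons and a set of weight at most one, so (i) gives the inequality for finitely supported $y$. For general $y$, the coefficients tend to zero, and hence $(P_{\{1,\dots,n\}}(y))_n$ is a Cauchy sequence. Its limit has the same coefficients as $y$, so it equals $y$, and the inequality passes to the limit.
\end{proof}

For the next two results, fix $S\subset\N$ with $w(S)=\infty$. Let $\M:=\M(S)$, which is finite by Proposition~\ref{prop:sep} and Lemma~\ref{lem:light}, and let
\begin{equation}\label{eq:K}
\K:=\begin{cases}2\C s^{-2}&\text{if $(w_j)_{j\in S}$ tends to zero,}\\
\max\{\lambda\lambda',2\C s^{-2}\}&\text{otherwise.}\end{cases}
\end{equation}
For $x\in\X$ and $\tau>0$, we denote by $F_\tau(x)$ the finite set $\{i:|\xx_i^*(x)|\ge\tau\}$.

\begin{lemma}\label{lem:small}
Let $x\in\X$ with $r:=w(F_1(x))>0$, let $N\subset S$ with $w(N)=\infty$, and let $\delta>0$. Then there are a finite set $E\subset N$ and $\varepsilon\in\EE_E$ such that
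\[
w(E)>r,\qquad\omega(E)\le\max\{1,2r\},\qquad\|\one_{\varepsilon,E}\|\le(\K+\delta)\|x\| .
\]
\end{lemma}

\begin{proof}
If $w_j>r$ for infinitely many $j\in N$, take $E=\{j\}$ for one of them: in this case $\K\ge\lambda\lambda'$, and $\|\xx_j\|\le\lambda\lambda'\|x\|$ because $1\le\lambda'\|x\|$.

Otherwise, fix $0<c<s^2$ with $2\C/c<\K+\delta$. After removing finitely many indices from $N$, we have $w_j\le r$ and $|\xx_j^*(x)|+c<s^2$ for all $j\in N$. By Lemma~\ref{lem:half}, there are pairwise disjoint finite sets $E_1,E_2,\ldots\subset N$ with $r/2<w(E_n)\le r$. Put $h_n:=x+c\one_{E_n}$, and note that $F_\tau:=F_\tau(x)=F_\tau(h_n)$ for all $\tau\ge s^2$.

Apply Definition~\ref{def:sg} to $h_n$ with $m=|F_s|$, obtaining a set $D_n$ and a vector $y_n$ supported in it. We claim that
\begin{equation}\label{eq:sandwich}
F_1\subset D_n\subset F_{s^2}.
\end{equation}
This is clear if $D_n=F_s$. If not, there are $i\in D_n\setminus F_s$ and $j\in F_s\setminus D_n$, as the two sets have the same cardinality. Then the coefficients of $h_n$ have modulus at least $s|\xx_j^*(h_n)|\ge s^2$ on $D_n$, and at most $s^{-1}|\xx_i^*(h_n)|<1$ off $D_n$. This proves \eqref{eq:sandwich}.

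By \eqref{eq:sandwich}, $w(E_n)\le r\le w(D_n)$, so we may take $z=c\one_{E_n}$ to get
\[
\|h_n-y_n\|\le\C\|x\| .
\]
Also by \eqref{eq:sandwich}, $y_n=P_{F_{s^2}}(x)-P_{F_{s^2}}(h_n-y_n)$. Thus $(y_n)_n$ is a bounded sequence in a finite dimensional space, and $\|y_n-y_l\|$ is arbitrarily small for suitable $n\ne l$. Since
\[
c\|\one_{E_n}-\one_{E_l}\|=\|h_n-h_l\|\le2\C\|x\|+\|y_n-y_l\|,
\]
we can take $E:=E_n\cup E_l$ and $\one_{\varepsilon,E}:=\one_{E_n}-\one_{E_l}$.
\end{proof}

Inclusions of the form \eqref{eq:sandwich} appear in \cite[Lemma 3.21]{BL2}, where $m$ is found by a minimality argument. All our estimates now follow from one inequality.

\begin{proposition}\label{prop:key}
Let $x\in\X$ with $r:=w(F_1(x))>0$, and let $k\in\N$. If $u\in\X$ and $z$ is finitely supported with $w(\supp(z))\le kr$, then
\[
\|u\|\le\C\M\bigl(\|u-z\|+k\K s^{-1}\|u\|_\infty\|x\|\bigr).
\]
\end{proposition}

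\begin{proof}
Fix $\delta>0$, and let $N\subset S$ be given by Definition~\ref{def:M} for $u$, $R:=k\max\{1,2r\}$ and $M:=\M+\delta$. We may assume that $|\xx_j^*(u)|<\delta$ for all $j\in N$. Apply Lemma~\ref{lem:small} $k$ times, each time removing from $N$ the indices already used. This gives a finite set $E\subset N$ and $\varepsilon\in\EE_E$ with
\[
w(E)>kr,\qquad\omega(E)\le R,\qquad\|\one_{\varepsilon,E}\|\le k(\K+\delta)\|x\| .
\]
Let $c:=s^{-1}\|u\|_\infty+\delta$ and $h:=u+c\one_{\varepsilon,E}$. The coefficients of $h$ have modulus greater than $s^{-1}\|u\|_\infty$ on $E$ and at most $\|u\|_\infty$ off $E$, so $\G(h,|E|,s)=\{E\}$. Hence there is $y$ supported in $E$ with $\|h-y\|\le\C\|h-z\|$. Since $h-y=u+v$ with $\supp(v)\subset E$, \eqref{eq:sep} yields
\[
\|u\|\le(\M+\delta)\|h-y\|\le\C(\M+\delta)\bigl(\|u-z\|+ck(\K+\delta)\|x\|\bigr).
\]
Now let $\delta\to0$.
\end{proof}

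\begin{theorem}\label{thm:main}
Let $\w$ be any weight and let $\B$ be a $\C$-$s$-$\w$-semi-greedy basis. There are constants $\Gamma_t$, for $0<t\le1$, and $\Delta$ such that the following hold.
\begin{enumerate}[\upshape(i)]
\item If $x,y\in\X$, $A\in\G(x,m,t)$, $w(\supp(y))\le w(A)$ and $\supp(y)\cap A=\emptyset$, then
\[
\|x-P_A(x)\|\le\Gamma_t\|x-y\| .
\]
\item If $x\in\X$, $A$ is finite, $\varepsilon\in\EE_A$ and $w(A)\le w(F_1(x))$, then
\[
\|\one_{\varepsilon,A}\|\le\Delta\|x\| .
\]
\end{enumerate}
Consequently, $\B$ is $\w$-almost greedy with constant $\Gamma_1$, and it is $\w$-superdemocratic and truncation quasi-greedy with constant $\Delta$. For any $S\subset\N$ with $w(S)=\infty$, and with $\K$ as in \eqref{eq:K}, one can take
\[
\Gamma_t=\C\M(S)\bigl(1+2\K t^{-1}s^{-1}\bigr)\qquad\text{and}\qquad\Delta=\C\M(S)\K s^{-1}.
\]
\end{theorem}

\begin{proof}
In (i), put $a:=\min_{i\in A}|\xx_i^*(x)|$ and $u:=x-P_A(x)$, so that $\|u\|_\infty\le a/t$. We may assume that $a>0$, as otherwise $u=0$. By Lemma~\ref{lem:light}(ii), we may also assume that $y$ has finite support. Since $y$ vanishes on $A$, we have $A\subset F_1((x-y)/a)$. In (ii), we may assume that $A\ne\emptyset$, and then $F_1(x)\neq\emptyset$.

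Suppose that $w(S)=\infty$. For (i), apply Proposition~\ref{prop:key} to $u$, with $(x-y)/a$ in place of $x$, $z:=y-P_A(x)$ and $k=2$. Since $u-z=x-y$, this gives the stated $\Gamma_t$. For (ii), apply it with $u=z=\one_{\varepsilon,A}$ and $k=1$.

If there is no such $S$, then $w(\N)<\infty$, and Lemma~\ref{lem:light}(ii) gives directly
\[
\|u\|\le L_\N\, a/t\le L_\N\lambda't^{-1}\|x-y\|\qquad\text{and}\qquad\|\one_{\varepsilon,A}\|\le L_\N\le L_\N\lambda'\|x\| .
\]

The consequences are standard. Let $A\in\G(x,m,1)$ and let $B\neq A$ be finite with $w(B)\le w(A)$. Then $A\setminus B$ is a nonempty $1$-greedy set of $x-P_{A\cap B}(x)$, and $w(B\setminus A)\le w(A\setminus B)$. Applying (i) to this vector and this set, with $y=P_{B\setminus A}(x)$, we get $\|x-P_A(x)\|\le\Gamma_1\|x-P_B(x)\|$. The other two properties follow from (ii), applied to $\one_{\varepsilon',B}$ and to $x/\min_{i\in A}|\xx_i^*(x)|$ when this minimum is positive.
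\end{proof}

Substituting the bounds of Lemma~\ref{lem:compare}, with $S=\{i_k:k\in\N\}$, we recover the two theorems of Berasategui and Lassalle.

\begin{corollary}\label{cor:BL}
Let $\B$ be a $\C$-$s$-$\w$-semi-greedy basis and let $(w_{i_k})_k$ be a subsequence of $\w$.
\begin{enumerate}[\upshape(a)]
\item If $\inf_kw_{i_k}>0$ and $M:=\M_{fs}((\xx_{i_k})_k,\X)$, then Theorem~\ref{thm:main} holds with
\begin{align*}
\Gamma_t&=\C M\max\{1+2t^{-1}s^{-1}\lambda\lambda',\ 1+4\C t^{-1}s^{-3}\},\\
\Delta&=s^{-1}\C M\max\{\lambda\lambda',\ 2\C s^{-2}\}.
\end{align*}
\item Suppose that $(w_{i_k})_k\in\mathtt{c}_0\setminus\ell_1$. Suppose also that $\M_{fs}((v_k)_k,\X)\le M$ for every block basis with $\sup_kw(\supp(v_k))<\infty$, or that $\B^*$ is $M^{-1}$-norming. Then Theorem~\ref{thm:main} holds with
\[
\Gamma_t=\C M(1+4\C t^{-1}s^{-3}),\qquad\Delta=2s^{-3}\C^2M .
\]
\end{enumerate}
\end{corollary}

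\begin{remark}
Parts (a) and (b) are \cite[Theorems 3.22 and 3.23]{BL2} with smaller constants. There, the factors $2$ and $4$ in $\Gamma_t$ are $8$ and $6$ respectively, and $\Delta$ is twice as large.

The condition $\supp(y)\cap A=\emptyset$ is not printed in \cite[Theorem 3.23(i)]{BL2}, but it is used in the proof and cannot be dropped. Without it, taking $y=\tau P_A(g)$ and $x=g+y$ with $\tau$ large would give $\|g-P_A(g)\|\le\Gamma_1\|g\|$ for every $g$ and every finite $A\subset\supp(g)$. So $\B$ would be unconditional, whereas \cite[Example 7.2]{BL2} is a conditional Schauder basis that satisfies the hypotheses.
\end{remark}

\section{Remarks on the open questions}\label{sec:questions}

Three questions about weights in $\mathtt{c}_0\setminus\ell_1$ are posed in \cite[Section 8]{BL2}. The first asks whether every weak $\w$-semi-greedy basis is $\w$-almost greedy, and Theorem~\ref{thm:main} answers it affirmatively. The second asks for bounds on the superdemocracy and truncation quasi-greedy constants in terms of simple properties of the basis. For weak $\w$-semi-greedy bases, the theorem gives the bound $2s^{-3}\C^2\M(\N)$, where $\M(\N)\le M_0$ and $M_0$ is as in the proof of Proposition~\ref{prop:sep}.

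The third question concerns \emph{equivalent} weights, that is, weights $\w$ and $\w'$ for which $w_i/w_i'$ is bounded above and away from zero. To answer it, we use the known converse of Theorem~\ref{thm:main}: every $\w$-almost greedy basis is $1$-$\w$-semi-greedy, and hence $s$-$\w$-semi-greedy for all $0<s\le1$. This is \cite[Theorem 4.3]{DKTW}; see also \cite[Theorem 1.11]{B2020}. It is stated there for Schauder bases, but the proofs apply to Markushevich bases, as noted in \cite[Section 3]{BL2}.

\begin{corollary}
Let $\w$ and $\w'$ be equivalent weights and let $0<s\le1$. A basis is $s$-$\w$-semi-greedy if and only if it is $\w$-almost greedy, if and only if it is $s$-$\w'$-semi-greedy.
\end{corollary}

\begin{proof}
Choose $k\in\N$ such that $w'(B)\le w'(A)$ implies $w(B)\le kw(A)$. With $k+1$ in place of $2$, the proof of Theorem~\ref{thm:main}(i) allows $w(\supp(y))\le kw(A)$. So every $s$-$\w$-semi-greedy basis is $\w'$-almost greedy, and therefore $s$-$\w'$-semi-greedy. The statement follows by taking $\w'=\w$ and by exchanging the two weights.
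\end{proof}

\end{document}
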